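# The Capacity of Single-Server Private Information Retrieval with Multiple Demands and Multiple Coded Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server stores $K$ independent messages. A user holds $T$ linear combinations of $M$ of them and wants to retrieve $D$ messages privately. Heidarzadeh, Kazemi, and Sprintson studied the case $D=T=1$ and posed the general case as an open problem. We treat it in all four of their settings: the demands lie outside or inside the support of the side information, and this support is or is not private.

When the support is private, we determine the capacity exactly for all $K,M,D,T$. The optimal protocols use asymptotic interference alignment.

When only the demand set is private, we determine the capacity for large $K$ in a wide range of parameters. In particular, for demands outside the support, $T\ge D$, and $M\ge D^2(T+D)$, the capacity is asymptotic to $(\lfloor M/D\rfloor+1)/K$. For all $T\ge D$, the side information in this setting is worth $T+M/D$ uncoded messages, up to an absolute constant factor. Thus coded side information, which is as useful as uncoded side information for one demand, can be worse by a factor of order $D$ for $D$ demands. All converses hold for arbitrary, possibly nonlinear, protocols.

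## I. Introduction

Information-theoretic Private Information Retrieval (PIR) from one server requires downloading the whole database [2], unless the user has side information unknown to the server [3]. Two privacy requirements are standard. Under *$(W,S)$-privacy*, the server learns nothing about the demand index set $W$ and the support $S$ of the side information. Under *$W$-privacy*, only $W$ is protected.

Heidarzadeh, Kazemi, and Sprintson [1] considered a user who wants one message and holds one linear combination of $M$ messages. They distinguished Model I, where the demand is outside the support, from Model II, where it is inside. In Model I they found that one combination is as good as all $M$ messages, under either requirement. The one case that they left unresolved was settled by Lu and Jafar [4], using alignment over a quadratic field extension. Multi-server versions appear in [10], [11]. All of these works concern one demand and one combination, and [1] asks for the capacity with several demands, several combinations, or both.

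For several demands, the closest results concern uncoded side information. The optimal download under $(W,S)$-privacy is then $K-M$ [5]. Under $W$-privacy, partition-based protocols were given in [5], [6], and the problem was related in [7] to the cooperative locally recoverable codes of [8]. The converse stated in [6] is discussed in Remark 4. The weaker requirement of protecting each demand separately was studied in [9] and is not considered here.

This paper treats $D$ demands and $T$ combinations. As in [1], the problem is called PIR-PCSI under $(W,S)$-privacy and PIR-CSI under $W$-privacy. Table I gives the optimal download $\Delta$, measured in messages. The capacity is $D/\Delta$.

**Table I.** Summary of the main results, with $b=\lfloor M/D\rfloor+1$. Error terms refer to $K\to\infty$. Theorems 1–3 also cover smaller $M$.

| Setting | Range shown | $T\ge D$ | $T<D$ |
|---|---|---|---|
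| PIR-PCSI–I | $M\ge D$ | $K-M$ | $K-\frac{MT}{D}$ |
| PIR-PCSI–II | $M\ge T+D$ | $\min\{\frac{KD}{T+D},\frac{(K-M+T)D}{T}\}$ | $\min\{\frac{KD}{T+D},K-\frac{(M-T)T}{D}\}$ |
| PIR-CSI–I | $M\ge D^2(T+D)$ | $\frac{DK}{b}+o(K)$ | $(1-\frac TD)K$, within $\frac{TK}{b}+O(1)$ |
| PIR-CSI–II | $M\ge T+2D$ | $\max\{D,3D-T\}+o(1)$ | $(1-\frac TD)K+O(1)$ |

Two effects have no counterpart for $D=1$. First, with fewer combinations than demands, scalar-linear protocols save at most $T$ messages, while alignment can save a constant fraction of the database. Second, under $W$-privacy, each demand outside the support costs $D$ equations on its share of the support, rather than one. This separates coded from uncoded side information.

The converses start from one entropy inequality. For PIR-CSI–I, we combine it with a decomposition of the supports according to the demands on which they depend. This decomposition is in the spirit of Füredi's delta-system method [14], and it uses a random subset in the manner of Katz and Trevisan [15]. The protocols combine the subfield viewpoint of [4] with the monomial subspaces of Cadambe and Jafar [12].

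## II. Problem Setup and Formulation

### A. Basic Notation

Write $[K]=\{1,\dots,K\}$ and $z^+=\max\{z,0\}$. For a vector $x$ and a matrix $G$, the symbols $x_J$ and $G_J$ denote the entries and columns indexed by $J$. A $T\times M$ matrix is *MDS* if every $T$ of its columns are independent.

### B. Setup and Assumptions

The messages $X_1,\dots,X_K$ are independent and uniform over $\mathbb F_{q^l}$, each with entropy $L=l\log_2q$. The user knows $S$, $C$, and
$$Y=CX_S.$$
Here $S$ is a uniform $M$-subset of $[K]$, and $C$ is an independent uniform $T\times M$ MDS matrix over $\mathbb F_q$, with $1\le T\le M$. The case $T=1$ is the side information of [1]. The case $T=M$ is uncoded side information.

The user wants $X_W$, where $W$ is chosen independently of $C$ as follows.

- **Model I:** $W$ is a uniform $D$-subset of $[K]\setminus S$, and $K\ge M+D$.
- **Model II:** $W$ is a uniform $D$-subset of $S$, with $D\le M\le K$ and $T<M$.

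The server knows the model and its parameters, but not $(W,S,C)$.

### C. Privacy and Recoverability Conditions

The query $Q$ is a stochastic function of $(W,S,C)$, and $(W,S,C,Q)$ is independent of the messages. The answer $A$ is a function of $Q$ and the messages. Recoverability means that $X_W$ is a function of $(A,Q,Y,W,S,C)$.

The *secret* is $(W,S)$ in PIR-PCSI and the whole set $W$ in PIR-CSI. Privacy means that $Q$ is independent of the secret.

### D. Capacity

The optimal download $\Delta$ is the infimum of $H(A\mid Q)/L$ over all protocols, all $l$, and all $q$ for which $C$ exists. The capacity is $D/\Delta$. Using $H(A)$, as in [1], gives the same results, because $H(A)\ge H(A\mid Q)$ and our upper bounds count transmitted symbols.

## III. Main Results

We begin with the necessary condition behind all four converses. Fix a query of positive probability, and condition all entropies on it. For $U,E\subseteq[K]$, define
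$$h(U)=\frac{H(X_U\mid A)}{L},\qquad \delta(U)=|U|-h(U),\qquad \rho_U(E)=\delta(U)-\delta(U\setminus E).$$
The download for this query is $\delta([K])$. The function $\delta$ is nondecreasing and supermodular, with increments at most one. Hence $\rho_U(E)$ is nondecreasing in both $U$ and $E$, and
$$\delta(Z\cup U)-\delta(Z)\ge\rho_U(U\setminus Z),\qquad \rho_U(E)\ge\rho_U(E')-|E'\setminus E|.\tag{1}$$
Let $h_j$ be the average of $h$ over all $j$-sets. By submodularity, $h_j$ is concave in $j$ (Han's inequality [13]). Its increments lie in $[0,1]$, and $h_0=0$.

**Lemma 1.** *Under $(W,S)$-privacy, the following hold for every pair $(W,S)$ allowed by the model. Under $W$-privacy, they hold for every $W$ and some allowed $S$. With $U=W\cup S$,*
$$h(U)=h(S),\qquad h(W)\le T,\tag{2}$$
$$\rho_U(E)\ge D-\delta(W)\quad\text{for every }E\subseteq S\setminus W\text{ with }|E|=T.\tag{3}$$
*If $|S\setminus W|\le T$, then also $h(U)\le T$.*

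*Proof.* By privacy, every value of the secret has positive probability given the query. Complete it to a triple $(W,S,C)$ of positive probability. Then $X_W$ is a function of $A$ and $Y=CX_S$. This gives (2), and also
$$H(Y\mid A,X_W)=H(Y\mid A)-H(X_W\mid A)\le(T-h(W))L.$$
Since $C$ is MDS, $X_E$ is a function of $Y$ and $X_{S\setminus E}$. Therefore $h(U)-h(U\setminus E)\le T-h(W)$, which is (3). If $|S\setminus W|\le T$, then $Y$ and $X_W$ determine $X_U$, so $h(U)\le T$. ∎

### A. PIR-PCSI

**Theorem 1.** *For PIR-PCSI–I and all parameters,*
$$\Delta=\begin{cases}K-M\min\{1,T/D\},&M\ge D,\\ K-T,&M<D.\end{cases}$$

**Theorem 2.** *For PIR-PCSI–II and all parameters,*
$$\Delta=\begin{cases}K(1-T/M),&M\le T+D,\\[2pt] \min\left\{\frac{KD}{T+D},\ \frac{(K-M+T)D}{T}\right\},&M>T+D,\ T\ge D,\\[4pt] \min\left\{\frac{KD}{T+D},\ K-\frac{(M-T)T}{D}\right\},&M>T+D,\ T<D.\end{cases}$$

**Remark 1.** For $D=T=1$, these formulas reduce to $K-M$ from [1] and $\min\{K/2,K-M+1\}$ from [4].

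**Remark 2.** If the answer consists of $\mathbb F_q$-linear combinations of whole messages, then $h$ is a matroid rank function. For $T<D$, (2) forces this matroid to have rank at most $T$. Such a protocol therefore downloads at least $K-T$ messages, in each of the four settings.

### B. PIR-CSI

Let $b=\lfloor M/D\rfloor+1$. The error terms below refer to $K\to\infty$ with $M,D,T$ fixed.

**Theorem 3.** *Consider PIR-CSI–I.*

1. *If $T\ge D$ and $M\ge D^2(T+D)$, then $\Delta/K\to D/b$.*
2. *For all $M\ge T\ge D$,*
$$\frac{D}{M/D+2T+2D+1}-o(1)\le\frac{\Delta}{K}\le\min\left\{\frac Db,\ \frac{2}{\lfloor T/D\rfloor+1}\right\}+o(1).$$
3. *If $T<D$, then $1-T/D\le\Delta/K\le1-T/D+T/b+o(1)$.*

**Remark 3.** The two bounds in part 2 differ by a factor of at most 11, and their ratio tends to one when $DT/M\to0$. For large $K$, the download thus has order $DK/(T+M/D)$. For uncoded side information it has order $DK/M$. In this sense, $T\ge D$ combinations of $M$ messages are worth $T+M/D$ uncoded messages.

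**Remark 4.** For uncoded side information, the formula stated in [6] gives $\Delta/K\to D/(\lfloor M/D\rfloor+D)$. That formula cannot hold in general. The codes of [8] give the second upper bound in part 2, and for $T=M$ this bound is smaller whenever $D\ge3$ and $M\ge4D$. Consequently, a converse of order $D^2K/M$ must use the fact that the side information is coded.

**Theorem 4.** *Consider PIR-CSI–II with $M\ge T+2D$. If $T\ge D$, then*
$$\max\left\{D,\ \frac{3D-T}{1+2/\lfloor K/M\rfloor}\right\}\le\Delta\le\max\{D,3D-T\}.$$
*If $T<D$, then $(1-T/D)K\le\Delta\le(1-T/D)K+2T$.*

**Remark 5.** In this setting, the download becomes bounded in $K$ at $T=D$. For $T\ge2D$, the capacity is exactly one for every $K$.

## IV. Proof of Theorem 1

### A. Converse

Fix any $M$-set $S$. Every index outside $S$ belongs to an allowed demand set, so (2) gives $h([K])=h(S)$. If $M\ge D$, then
$$h_K=h_M\le\frac MD h_D\le\frac MD\min\{D,T\}.$$
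If $M<D$, then $h_K=h_M\le h_D\le T$. In both cases, the download $K-h_K$ is at least the stated value.

### B. Achievability

All our protocols use $l=1$. A query specifies an additive subgroup $\mathcal N\subseteq\mathbb F_q^K$, and the answer is the coset of $(X_1,\dots,X_K)$ modulo $\mathcal N$. The user can decode provided that
$$x\in\mathcal N,\quad Cx_S=0\quad\Longrightarrow\quad x_W=0.\tag{4}$$

The next three lemmas are used in all achievability proofs and are proved in the Appendix. The abbreviation "w.h.p." means with probability tending to one as the field grows, with all other parameters fixed.

The first lemma allows us to draw the query first and the side information afterwards.

**Lemma 2.** *Along a sequence of fields, fix a distribution of queries. Suppose that, for each value of the secret, $(S,C)$ can be drawn jointly with the query so that:*

1. *the law of $(S,C)$ is within $o(1)$ in total variation of its true law given the secret;*
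2. *w.h.p., (4) holds and $|\mathcal N|\ge q^\sigma$.*

*Then $\Delta\le K-\sigma$, with perfect privacy and zero error.*

A uniform matrix is MDS w.h.p. It therefore suffices to make $C$ asymptotically uniform over all $T\times M$ matrices.

Next, let $\mathbb F_q$ have fixed degree $m$ over a growing subfield $\Bbbk$. Let $G$ consist of $\nu\ge1$ independent uniform elements of $\mathbb F_q$. Define $V_n$ as the $\Bbbk$-span of the $n^\nu$ monomials in these elements whose exponents are all less than $n$, with $V_0=\{0\}$. Multiplication by a multilinear polynomial in $G$ with integer coefficients maps $V_n$ into $V_{n+1}$. The *nominal dimension* of $V_n$ is $n^\nu$, and that of $\mathbb F_q$ is $m$.

**Lemma 3.** *Let each of $V,V'$ be some $V_n$ or $\mathbb F_q$, with nominal dimensions $v,v'\le m$. Let $\Lambda$ be a uniform $T\times D$ matrix independent of $G$. If*
$$Tv+Dv'\le Tm,$$
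*then w.h.p. both spaces have their nominal dimensions, and the only $x\in(V')^D$ with $\Lambda x\in V^T$ is $x=0$.*

**Lemma 4.** *Let the query consist of $G$ and possibly an independent permutation. Let it determine a $k\times K$ matrix $B$ whose entries are multilinear integer polynomials in $G$. Suppose that, for each secret, one can draw $S$ with its true law, together with a $D\times M$ matrix $\Phi$, so that:*

1. *given $S$ and the permutation, $\Phi$ is zero on a fixed set of at most $(T-D)^+$ columns and asymptotically uniform on the others;*
2. *w.h.p., $B$ has rank $k$, and there is an invertible matrix $R$ with $\Phi x_S=Rx_W$ for all $x$ in the row space of $B$.*

*Then $\Delta\le K-k\min\{1,T/D\}$.*

**Aligned Code Protocol.** Suppose that $M\ge D$. The query is a uniform $M\times K$ matrix $G$. Put $B=G$ and $\Phi=(G_S^{-1}G_W)^{\mathsf T}$. The matrix $G_S$ is invertible w.h.p., and then $\Phi$ is uniform. Moreover, $\Phi x_S=x_W$ on the row space of $G$. Lemma 4 with $k=M$ gives the claimed download.

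If $M<D$, let $\mathcal N$ be the row space of a uniform $T\times K$ matrix $G$, and draw $C$ independently. The matrix $CG_S^{\mathsf T}$ is invertible w.h.p., so (4) holds. Lemma 2 gives $\Delta\le K-T$. ∎

**Example 1.** Let $(K,M,D,T)=(6,4,2,1)$. Two parity checks and the side information give the user one random combination of the two demands. The rest of the answer confines each demand to a coset of a subspace of about half the dimension. By Lemma 3, the single combination then determines both demands. The download tends to 4, whereas scalar-linear protocols need 5.

## V. Proof of Theorem 2

### A. Converse

If $M\le T+D$, Lemma 1 gives $h_M\le T$. Hence $h_K\le KT/M$.

Suppose that $M>T+D$. Averaging (3) over $(W,S,E)$ gives
$$h_D+h_M-h_{M-T}\le T.$$
Put $s_1=h_D/D$ and $s_2=(h_M-h_{M-T})/T$. Since $D\le M-T$, concavity yields
$$0\le s_2\le s_1\le1,\qquad Ds_1+Ts_2\le T,$$
$$h_K\le(M-T)s_1+(K-M+T)s_2.$$
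Over the polygon defined by the first line, this upper bound is maximized at one of the two vertices
$$\left(\frac{T}{T+D},\frac{T}{T+D}\right),\qquad\left(\min\left\{1,\frac TD\right\},\Big(1-\frac DT\Big)^+\right).$$
Substituting them into $K-h_K$ gives the two terms in the theorem.

### B. Achievability

In each case below, we apply Lemmas 2 and 3 for fixed $n$ and then let $n\to\infty$.

**Case 1: $M\le T+D$.** Take $\nu=1$, $m=\lceil Mn/T\rceil$, and $\mathcal N=V_n^K$. Draw $C$ uniformly and independently of $G$. Lemma 3, with $M$ in place of $D$ and $V=\{0\}$, shows that w.h.p. $Cx_S=0$ forces $x_S=0$. The saving $Kn/m$ tends to $KT/M$.

**Case 2: the first vertex.** Let $G$ be a uniform $T\times K$ matrix, and put
$$\mathcal N=V_n^K,\qquad m=\lceil(T+D)(n+1)^\nu/T\rceil.$$
Set $C_{S\setminus W}=G_{S\setminus W}$ and $C_W=\Lambda$, where $\Lambda$ is independent and uniform. Then $C$ is uniform.

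If $x\in\mathcal N$ and $Cx_S=0$, then $\Lambda x_W\in V_{n+1}^T$. Lemma 3 gives $x_W=0$. The saving $Kn^\nu/m$ tends to $KT/(T+D)$.

**Case 3: the second vertex.** Put $k=M-T$, and let $G$ be a uniform $k\times K$ matrix. Given $(W,S)$, fix a $k$-set $I$ with $W\subseteq I\subseteq S$. Let $E=S\setminus I$ and $\Pi=(G_I^{-1}G_E)^{\mathsf T}$. Define
$$\psi(x)=\det(G_I)\,(x_E-\Pi x_I).$$
This map vanishes on the row space of $G$. By Cramer's rule, its nonzero coefficients are signed minors of $G$, and hence are multilinear.

Draw independent uniform matrices $\Theta$ and $\Lambda$, of sizes $T\times T$ and $T\times D$. Define $C$ by
$$Cx_S=\Theta\big(\psi(x)+\Lambda x_W\big).$$
Given an invertible $G_I$, the matrices $\Theta,\Pi,\Lambda$ are independent and uniform. They determine, in turn, the columns of $C$ on $E$, $I\setminus W$, and $W$. Since $\Theta$ is invertible w.h.p., $C$ is asymptotically uniform, and $Cx_S=0$ implies $\Lambda x_W=-\psi(x)$.

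- If $T<D$, take $\mathcal N=\{uG:u\in V_n^k\}$ and $m=\lceil D(n+1)^\nu/T\rceil$. Here $\psi(x)=0$ and $x_W\in V_{n+1}^D$, so Lemma 3 gives (4). The saving tends to $kT/D$.
- If $T=D$, take the whole row space of $G$. The matrix $\Lambda$ is invertible w.h.p., and the saving is $k$.
- If $T>D$, take $m=\lceil T(n+1)^\nu/(T-D)\rceil$ and
$$\mathcal N=\{uG+z:\ u\in\mathbb F_q^k,\ z\in\{0\}^k\times V_n^{K-k}\}.$$
Here $\psi(x)\in V_{n+1}^T$, so Lemma 3 with $V'=\mathbb F_q$ gives (4). The first $k$ columns of $G$ are independent w.h.p. The saving is therefore $k+(K-k)n^\nu/m$, and the download tends to $(K-k)D/T$.

These values match the converse. ∎

## VI. Proof of Theorem 3

### A. Converse

By (2) and concavity, $h_K\le Kh_D/D\le KT/D$. This proves the lower bound in part 3.

For parts 1 and 2, take a sequence of queries, with $K\to\infty$, along which $\delta([K])/K$ converges to some $x_0$. It suffices to bound $x_0$ from below. Fix $x>x_0$ and $\epsilon\in(0,1)$, and put $\tau=T+D$. We pass to subsequences freely.

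For each $W$, fix a set $U(W)$ of size $M+D$ as in Lemma 1. Besides (3), it satisfies $\rho_{U(W)}(W)=D$, by (2). Used directly, (3) gives about $D$ units of download per $M+D$ messages. We will show that the same gain is available from the part of $U(W)$ that depends on only some of the demands.

**Step 1: Removing the dense part.** Choose $Z\subseteq[K]$ to maximize $\delta(Z)-x|Z|$. Then
$$\delta(Z\cup F)-\delta(Z)\le x|F|\qquad\text{for all }F\subseteq[K].\tag{5}$$
Also $x|Z|\le\delta(Z)\le\delta([K])$. Hence $\Omega=[K]\setminus Z$ contains a positive fraction of all indices.

**Step 2: Controlling $\delta(W)$.** Let $N_0$ be the set of entries of $\lfloor\sqrt K\rfloor$ independent uniform tuples in $\Omega^{D-1}$. Define
$$d(y)=\delta(N_0\cup\{y\})-\delta(N_0\setminus\{y\})\in[0,1].$$
Draw $(a_1,\dots,a_D)$ uniformly from $\Omega^D$, and let $W$ be its set of entries.

By supermodularity, $d(a_i)$ is at least the increment of $\delta$ at $a_i$ over each sampled tuple. Those tuples are exchangeable with $(a_j)_{j\ne i}$. Therefore
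$$\Pr\big[\delta(W)-\delta(W\setminus\{a_i\})>d(a_i)\big]\le K^{-1/2}.$$
Supermodularity also bounds $\delta(W)$ by the sum of these $D$ increments. We can thus fix $N_0$ so that all but $o(K^D)$ tuples satisfy $\delta(W)\le\sum_i d(a_i)$.

Split the range of $d$ into intervals $[j\epsilon,(j+1)\epsilon)$. Along a subsequence, the fraction of $\Omega$ in each interval converges. Let $d_*$ be the left endpoint of the first interval with a positive limit. Then
$$N_1=N_0\cup\{y\in\Omega:d(y)<d_*\}$$
has size $o(K)$. Moreover, a positive fraction of all $K^D$ tuples have distinct entries in $\Omega\setminus N_1$ and satisfy
$$\delta(W)\le D(d_*+\epsilon).\tag{6}$$
Call this family of tuples $\mathcal F_0$.

**Step 3: Decomposing the supports.** For $a\in\mathcal F_0$, list $U(W)$ as $u_1(a),\dots,u_{M+D}(a)$, with $u_i(a)=a_i$ for $i\le D$. Call a subfamily, defined along a subsequence, *dense* if it has at least $cK^D$ members for some constant $c>0$. For such a family, we say that:

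- a set $I\subseteq[D]$ *determines* position $p$ if $u_p(a)$ is a function of $a_I$ on the family;
- position $p$ is *inactive* if it takes only $o(K)$ values outside $Z$, and *active* otherwise.

There are finitely many statements of the forms "$I$ determines $p$" and "$p$ is inactive", and each persists in subfamilies. Choose a dense $\mathcal F\subseteq\mathcal F_0$ for which the largest number of them hold. No further such statement holds on a dense subfamily of $\mathcal F$.

Let $N$ consist of $N_1$ and all values outside $Z$ of inactive positions. Then $|N|=o(K)$. By maximality, only $o(K^D)$ members have an active position with a value in $Z\cup N$. Delete these members. Positions $1,\dots,D$ are active, since $\mathcal F$ is dense.

*If $I$ and $I'$ determine $p$, then so does $I\cap I'$.* To prove this, fix $a_{I\cap I'}$. Let $\alpha_y$ be the fraction of choices of $a_{I\setminus I'}$ that occur in $\mathcal F$ with $u_p=y$. Define $\alpha'_y$ similarly for $a_{I'\setminus I}$. Each of these two sequences sums to at most one.

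Let $e_y$ be the fraction of all completions of $a_{I\cap I'}$ that belong to $\mathcal F$ and have $u_p=y$. Then $e_y\le\alpha_y\alpha'_y$, and Cauchy–Schwarz gives
$$\sum_y e_y\le\max_y\sqrt{e_y}\,\sum_y\sqrt{\alpha_y\alpha'_y}\le\max_y\sqrt{e_y}.$$
Keep only the most frequent value $y$ for each $a_{I\cap I'}$. By Jensen's inequality, the remaining family has density at least the square of that of $\mathcal F$. On it, $I\cap I'$ determines $p$. The assertion follows by maximality.

Each position $p$ thus has a unique minimal determining set $J(p)$. This set is nonempty for active $p$, and $J(i)=\{i\}$ for $i\le D$. Define
$$\kappa(I)=\big|\{p\text{ active}:J(p)\subseteq I\}\big|.$$

**Step 4: Bounding the parts.** We claim that, for every $I\subseteq[D]$,
$$x\kappa(I)\ge|I|,\qquad\text{and}\qquad x\kappa(I)\ge D(1-\epsilon)\ \text{ if }\kappa(I)\ge\tau.\tag{7}$$
Fix a nonempty $I$. For $a\in\mathcal F$, put
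$$\Gamma(a)=\{u_p(a):p\text{ active},\ J(p)\subseteq I\},\qquad\Psi(a)=\{u_p(a):J(p)\not\subseteq I\}.$$
A *fibre* is the set of members of $\mathcal F$ with a given value of $a_I$. The set $\Gamma(a)$ is constant on each fibre.

Fix an integer $s$. Call a fibre *rich* if it contains $s$ members with pairwise disjoint sets $\Psi$. When $I=[D]$, these sets are empty, and we call every fibre rich.

All but $o(K^D)$ members lie in rich fibres. Indeed, in any other fibre, a maximal disjoint collection gives at most $s(M+D)$ indices that meet every $\Psi(a)$. Some position not determined by $I$ is then constant on at least a fraction $1/(s(M+D)^2)$ of the fibre. If these fibres formed a dense family, choosing the most common such position would contradict maximality.

There is also a constant $\gamma>0$, independent of $s$, such that for large $K$ no set of at most $\gamma(M+D)K$ indices meets $\Gamma(a)$ for half of the members of $\mathcal F$. Otherwise, a set of size $o(K)$ would do so along a subsequence. Some active position would then become inactive on a dense subfamily.

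We can therefore greedily choose $g=\lfloor\gamma K\rfloor$ rich fibres whose sets $\Gamma_1,\dots,\Gamma_g$ are pairwise disjoint.

Let $P$ contain each index independently with probability $\theta$. Call $j$ *good* if $P\cap\Gamma_j=\emptyset$ and some member $a$ of the $j$th fibre has $\Psi(a)\subseteq P$. Each $j$ is good with probability at least
$$\omega=1-(M+D)\theta-(1-\theta^{M+D})^s.$$
For good $j$, let $W$ and $U$ be the demand set and support of this member. Then
$$U\setminus\Gamma_j\subseteq Z\cup N\cup P,$$
while $\Gamma_j$ is disjoint from $Z\cup N\cup P$.

Starting from $Z\cup N\cup P$, add the good sets $\Gamma_j$ one at a time. Each contains exactly $|I|$ elements of its demand set $W$. By (1) and $\rho_U(W)=D$, adding it increases $\delta$ by at least $|I|$.

If $\kappa(I)\ge T+D$, we obtain a second estimate. Choose a $T$-set $E\subseteq\Gamma_j\setminus W$. First add $\Gamma_j\setminus E$. This set has at least $D$ elements, all outside $N_1$, and the current set contains $N_0$. Hence $\delta$ increases by at least $Dd_*$. Then add $E$. By (1), (3), and (6), this increases $\delta$ by at least $D-D(d_*+\epsilon)$. The total increase is at least $D(1-\epsilon)$.

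Let $\lambda$ be whichever of the two gains, $|I|$ or $D(1-\epsilon)$, is under consideration. Applying (5) and taking expectations gives
$$\lambda\omega g\le x\big(|N|+\theta K+g\kappa(I)\big).$$
Divide by $g$. Let $K\to\infty$, then $s\to\infty$, and then $\theta\to0$. This proves (7).

**Step 5: Counting positions.** Put $\beta=D(1-\epsilon)/x$. By (7),
$$\kappa(I)\ge|I|\beta/D,\qquad\text{and}\qquad\kappa(I)\ge\tau\ \Longrightarrow\ \kappa(I)\ge\beta.\tag{8}$$
For fixed $I$, the differences $\kappa(I\cup\{i\})-\kappa(I)$, with $i\notin I$, count disjoint sets of positions. Hence
$$\sum_{i\notin I}\big(\kappa(I\cup\{i\})-\kappa(I)\big)\le M+D.\tag{9}$$

For part 1, we have $b\ge D\tau$. If $\beta>b$, the first statement in (8) gives $\kappa(\{i\})\ge\tau$ for every $i$. The second then gives $\kappa(\{i\})\ge b+1$, since $\kappa$ is integer-valued. This contradicts (9) with $I=\emptyset$, because $D(b+1)>M+D$. Thus $\beta\le b$.

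For part 2, we show that $\beta\le M/D+1+2\tau$. We may assume that $\beta>\tau$. Choose a maximal $I$ with $\kappa(I)<\tau$. By (8), $|I|<D\tau/\beta$, and every term in (9) is at least $\beta-\tau$. Therefore
$$M+D\ge D(1-\tau/\beta)(\beta-\tau)\ge D(\beta-2\tau).$$

Letting $\epsilon\to0$ and $x\to x_0$ proves both lower bounds.

### B. Achievability

We use the random relabeling of [3], [7]. A protocol is described on $K$ positions, with a rule assigning a support $S'(W')$ to every $D$-set $W'$ of positions. The query includes a uniform permutation $\pi$ from positions to messages. Given $W$, put
$$S=\pi\big(S'(\pi^{-1}(W))\big).$$
The law of $S$ is invariant under all permutations that preserve $W$, so it is the true conditional law. A position is *clear* if every vector of $\mathcal N$ vanishes there, meaning that its message is downloaded.

**Block Protocol.** Assume that $b>D$, since otherwise the bounds involving $b$ are trivial. Divide the positions into blocks of size $b$, leaving between $M+D$ and $M+D+b$ clear positions. Let $G$ be a uniform $D\times K$ matrix. Consider the vectors that vanish on clear positions and satisfy
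$$\sum_{p\in\text{block}}G_px_p=0$$
on every block.

Fix $D$ positions in each block. Each further position of the block gives a solution supported on $D+1$ positions, with signed minors of $G$ as its entries. W.h.p. these solutions are independent. They form a multilinear matrix $B$ with $k=(1-D/b)K-O(1)$ rows.

Let $S'(W')$ contain the positions outside $W'$ of all blocks that meet $W'$. There are at most $D(b-1)\le M$ of them. Complete the set to size $M$ with clear positions outside $W'$. Then $\Phi=G_{S'}$ is uniform, and
$$\Phi x_{S'}=-G_{W'}x_{W'}$$
on the row space of $B$. Since $G_{W'}$ is invertible w.h.p., Lemma 4 gives
$$\Delta\le K-K(1-D/b)\min\{1,T/D\}+O(1).$$
This proves all the upper bounds involving $b$.

**Graph Protocol.** This protocol uses the graph codes of [8]. Let $r=\lfloor T/D\rfloor\ge1$. There exists a finite $(r+1)$-regular graph of girth greater than $D$ [16]. Identify the positions with the edges of disjoint copies of this graph, leaving at least $M+D$, but only $O(1)$, clear positions. Let $\mathcal N$ consist of the vectors that vanish on clear positions and sum to zero at every vertex. The download is at most $2K/(r+1)+O(1)$.

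The edges in $W'$ form a forest. Resolve them one at a time, each time using the equation at a leaf of the remaining forest. This involves at most $Dr\le T$ edges outside $W'$. Let $S'$ consist of these edges and enough clear positions outside $W'$.

Draw $C$ independently with its true law. Since $C$ is MDS, $Cx_{S'}=0$ forces $x$ to vanish on the selected edges. It then vanishes on $W'$. Lemma 2 completes the proof. ∎

## VII. Proof of Theorem 4

### A. Converse

For $T<D$, use $h_K\le KT/D$ as before. Suppose that $T\ge D$. For each $W$, Lemma 1 gives an $M$-set $U\supseteq W$ satisfying (3). In particular,
$$\delta([K])\ge\delta(U)\ge\delta(W)+\rho_U(E)\ge D.$$

Choose $t=\lfloor K/M\rfloor$ demand sets in succession, each disjoint from the supports of the earlier ones. By (1), their values $\rho_U(W)$ sum to at most $\delta([K])$. One of them therefore satisfies
$$\delta(W)\le\rho_U(W)\le\eta,\qquad\text{where }\eta=\delta([K])/t.$$
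Put $Z=U\setminus W$. Since $|Z|=M-D\ge T+D$, it contains disjoint sets $E$ and $W'$ of sizes $T$ and $D$. Then
$$\delta(Z)\ge\delta(U)-\eta\ge\delta(W')+\rho_U(E)-\eta\ge\delta(W')+D-2\eta.$$

The support $U'$ of $W'$ has at least $D$ elements outside $Z$. Extend $D$ of them to a $T$-set $E'\subseteq U'\setminus W'$. By (1) and (3),
$$\delta([K])-\delta(Z)\ge\rho_{U'}(E')-(T-D)\ge2D-T-\delta(W').$$
Adding the last two inequalities gives $(1+2/t)\,\delta([K])\ge3D-T$.

### B. Achievability

**Core Protocol.** Use the relabeling of Section VI-B. Fix a *core* of $M-D$ positions, and $c=\min\{D,(2D-T)^+\}$ clear positions outside it. For a uniform $D\times K$ matrix $G$, impose
$$\sum_{p\in\text{core}}G_px_p=0.$$
As in the Block Protocol, the solutions that vanish on clear positions have a multilinear generator matrix $B$. It has rank $k=K-D-c$ w.h.p.

Let $S'(W')$ contain the core and $W'$. Complete it to size $M$ using clear positions first and then other positions, which we call *free*. The set $S'$ has exactly $D$ positions outside the core. Hence at most $D-c\le(T-D)^+$ are free.

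Set $\Phi_p=G_p$ on core positions outside $W'$, and $\Phi_p=0$ on free positions. Draw its other columns independently and uniformly. On the row space of $B$,
$$\Phi x_{S'}=\sum_{p\in W'}\big(\Phi_p-\mathbf 1_{\{p\in\text{core}\}}G_p\big)x_p.$$
The coefficient matrix on the right is uniform, and hence invertible w.h.p. Lemma 4 gives $\Delta\le D+c=\max\{D,3D-T\}$ for $T\ge D$. For $T<D$, it gives $\Delta\le K-(K-2D)T/D$. ∎

## VIII. Conclusion and Future Work

We determined the single-server capacity with private coded side information for any number of demands and combinations, in both models of [1]. Under $W$-privacy, we determined the asymptotic capacity for $T\ge D$ and sufficiently large supports. The equivalence between coded and uncoded side information found in [1] does not extend to many demands.

The picture under $W$-privacy is not complete. The converse in parts 1 and 2 of Theorem 3 is asymptotic in $K$. The exact constant remains open for $M<D^2(T+D)$, as does the term of order at most $T/b$ when $T<D$. Theorem 4 does not cover $M<T+2D$. Finally, the alignment protocols require very large fields, and we have not determined what can be achieved over a prescribed field.

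## Appendix: Proofs of Lemmas 2–4

### A. Proof of Lemma 2

For each secret $z$, start with the given joint law of $(Q,S,C)$, and delete the outcomes that violate condition 2. For each $(S,C)$, scale down the remaining masses so that their sum is at most its true probability $\mu_z(S,C)$. The resulting measure has total mass $1-o(1)$.

Its query marginal $P_z$ is dominated by the common query distribution. The number of secrets is fixed, so $P_*=\min_zP_z$ also has mass $1-o(1)$. Scale down once more, separately for each query, to obtain a measure $\pi_z$ with query marginal exactly $P_*$.

A user with secret $z$ and pair $(S,C)$ sends $Q$ with probability $\pi_z(Q,S,C)/\mu_z(S,C)$. With the remaining probability, the user requests the whole database. The query distribution is now the same for every secret. The user always decodes, and the expected download is at most $K-\sigma+o(1)$. ∎

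### B. Proof of Lemma 3

Parametrize $V$ and $V'$ by their defining monomials, or by a fixed basis in the case of $\mathbb F_q$. It suffices to show that the $\Bbbk$-linear map
$$\Bbbk^{Tv+Dv'}\to\mathbb F_q^T,\qquad(z,x)\mapsto z+\Lambda x,$$
is injective w.h.p. Its maximal minors are polynomials of bounded degree in the $\Bbbk$-coordinates of $G$ and $\Lambda$. By the Schwartz–Zippel lemma, one injective specialization over the algebraic closure $\overline\Bbbk$ is enough.

As an algebra, $\mathbb F_q\otimes_\Bbbk\overline\Bbbk$ is $\overline\Bbbk^{\,m}$ with coordinatewise multiplication. Specializing $G$ amounts to choosing $m$ evaluation points for the monomials. Distinct monomials are independent functions over $\overline\Bbbk$. We can therefore choose the points so that any $v$ coordinates determine the parameters of an element of $V$, and any $v'$ coordinates do the same for $V'$.

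If $v'=0$, we are done. Otherwise $v<m$. For $0\le j<Dv'$, assign the pair
$$(t,i)=\left(1+\Big\lfloor\frac{j}{m-v}\Big\rfloor,\ j\bmod m\right)$$
to the demand $w=1+\lfloor j/v'\rfloor$. The hypothesis ensures that $t\le T$. The pairs are distinct. Each demand receives $v'$ distinct coordinates $i$, and each row $t$ has at least $v$ unassigned coordinates.

Let coordinate $i$ of $\Lambda_{t,w}$ be one if $(t,i)$ is assigned to $w$, and zero otherwise. Suppose that $z+\Lambda x=0$. Each $z_t$ vanishes on its unassigned coordinates, so $z=0$. Each $x_w$ then vanishes on its $v'$ assigned coordinates, so $x=0$. ∎

### C. Proof of Lemma 4

Suppose that $T\ge D$. Let $\mathcal N$ be the row space of $B$. Append $T-D$ independent uniform rows to $\Phi$ to obtain $\widetilde\Phi$. Put $C=\Theta\widetilde\Phi$, where $\Theta$ is an independent uniform $T\times T$ matrix.

The columns of $\widetilde\Phi$ at the prescribed zero columns of $\Phi$ are independent w.h.p., since there are at most $T-D$ of them. Their images under $\Theta$ are therefore asymptotically uniform. The remaining columns of $C$ are asymptotically uniform given these columns and any invertible $\Theta$. Finally, w.h.p. $Cx_S=0$ implies $Rx_W=0$ for $x\in\mathcal N$. Lemma 2 gives $\Delta\le K-k$.

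Suppose that $T<D$. Put $C=\Lambda\Phi$, where $\Lambda$ is an independent uniform $T\times D$ matrix. It has full rank w.h.p., so $C$ is asymptotically uniform. Take
$$m=\lceil D(n+1)^\nu/T\rceil,\qquad\mathcal N=\{uB:u\in V_n^k\}\subseteq V_{n+1}^K.$$
On $\mathcal N$ we have $Cx_S=\Lambda Rx_W$. Given $G$ and an invertible $R$, the matrix $\Lambda R$ is uniform. Lemma 3, with $V=\{0\}$ and $V'=V_{n+1}$, now gives (4) and $\dim_\Bbbk\mathcal N=kn^\nu$ w.h.p. By Lemma 2, $\Delta\le K-kn^\nu/m$. Letting $n\to\infty$ gives $\Delta\le K-kT/D$. ∎
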